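\documentclass[a4paper,oneside,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand\geq\geqslant
\renewcommand\leq\leqslant
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\PP{\mathbb{P}}
\newcommand\ft{\mathfrak{t}}
\newcommand\oF{\overline{F}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\newtheorem*{The*}{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Exe}[Def]{Example}
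\newtheorem{Rem}[Def]{Remark}

\title{$\delta$-regularity of the symplectic Hitchin system\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Hitchin system of $\GL_n$, twisted by the canonical bundle of a curve of genus at least $2$, is $\delta$-regular in characteristic $p$ if and only if $p>n$. For any reductive group we prove $\delta$-regularity on the generically regular semisimple locus, under a lower bound on $p$ which does not depend on the curve.
\end{abstract}

{\bf MSC2020 Classification Codes}: 14H70; 14G17; 14H40; 14H60; 14D20.

\tableofcontents

\section*{Introduction and statement of the main results}

Ng\^o's support theorem \cite[Th.~7.2.1]{Ngo} describes the cohomology of a fibration on which a family of commutative algebraic groups acts. It requires the family to be \emph{$\delta$-regular}: the locus where the affine part of the group has dimension at least $\delta$ must have codimension at least $\delta$. In this article we determine in which characteristics the original Hitchin system of $\GL_n$ has this property.

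Let $C$ be a smooth projective curve of genus $g\geq 2$, with canonical bundle $K$. The Hitchin base
\[
A_n=\bigoplus_{i=1}^n H^0(C,K^{i})
\]
parametrises the spectral curves $C_a\subset T^*C$ of degree $n$ over $C$, and the groups in question are the $\Pic^0(C_a)$. For an irreducible subvariety $Z\subset A_n$, let $\gamma(Z)$ be the sum of the geometric genera of the reduced irreducible components of its geometric generic member. Then $\delta$-regularity is the \emph{Severi inequality}
\[
\dim Z\leq\gamma(Z)\qquad\text{for every }Z.
\]

In characteristic $0$ this inequality follows from the deformation theory of curves on surfaces \cite{DH}, or from the symplectic structure of the moduli space of Higgs bundles \cite[\S3]{dCHM}. M.~A.~de Cataldo, R.~Fringuelli, A.~Fernandez Herrero and M.~Mauri have treated all reductive groups \cite{dCFFM}. These arguments use generic smoothness, and in characteristic $p$ a symplectic structure is not enough. Indeed, a unirational K3 surface \cite{Shi}, \cite{Zou} carries positive-dimensional families of curves of geometric genus $0$.

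Less is known in characteristic $p$. B.~C.~Ng\^o replaces $K$ by a line bundle of large degree, and obtains the inequality for the values of $\delta$ which are small compared with that degree \cite[\S5.7]{Ngo}. This gives no information on $K$ itself. P.-H.~Chaudouard proves the inequality for integral spectral curves when $p$ is so large that no curve in the family can change its genus under an inseparable extension \cite[\S2.2]{Cha}. For a twist of degree $2g-2$ his condition reads $p>n^2(2g-2)+3$. We do not know of an earlier result for $K$ with a bound independent of $g$. Our main theorem gives the exact condition, on the whole base:

\begin{The*}[\ref{main}]
Let $C$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic $p>0$. The inequality $\dim Z\leq\gamma(Z)$ holds for every irreducible subvariety $Z\subset A_n$ if and only if $p>n$.
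\end{The*}

As a consequence, the full support theorem holds over the locus of integral spectral curves when $p>n$ (Corollary~\ref{support}).

The difficulty is that the normalisation of the generic member of $Z$ is a regular curve over an imperfect field, and need not be smooth. This is the genus change studied by J.~Tate \cite{Tat}; it does occur when $p>n$ (Example~\ref{cusp}). We show that each non-smooth point adds at most one parameter to the usual estimate of the tangent space of $Z$. It also adds at least $(p-1)/2$ to the arithmetic genus. If the extra parameters were not compensated, the regular curve would have a projective model whose genus exceeds Castelnuovo's bound.

The estimate of the tangent space applies to any reductive group. In that setting we replace Castelnuovo's bound by Clifford's inequality for vector bundles, and we obtain:

\begin{The*}[\ref{general}]
Let $G$ be a connected reductive group of rank $r$ and Coxeter number $h\geq2$. If $p>4r(h-1)$, then for every curve $C$ of genus $g\geq2$ the Hitchin system of $G$ twisted by $K$ is $\delta$-regular on the generically regular semisimple locus.
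\end{The*}

The bound in this second theorem is not optimal, as the case of $\GL_n$ shows. We do not know whether $p>h$ is enough for every group.

Section~\ref{sec1} contains the results on regular curves which are common to the two theorems, together with Castelnuovo's bound. Section~\ref{sec2} is devoted to $\GL_n$, and Section~\ref{sec3} to the other groups.
\medskip

{\bf Conventions}: The field $k$ is algebraically closed of characteristic $p>0$, and $C$ is a smooth connected projective curve over $k$ of genus $g\geq2$. We write $K^i$ for $K^{\otimes i}$, and we keep the letter $K$ after an extension of scalars. We fix a non-zero rational $1$-form $\eta$ on $C$.

For a field $F\supset k$, the function field of $C_F$ is denoted $F(C)$. The arithmetic genus of an integral projective curve $X$ over an algebraically closed field is denoted $p_a(X)$. The henselisation of a local ring $\cO$ is denoted $\cO^{\rm h}$. For a real number $x$ we put $x^+=\max(x,0)$.

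\section{Regular curves over an imperfect field}\label{sec1}

\subsection{Tame covers and their base change}\label{tame}

Let $F\supset k$ be a separably closed field, with algebraic closure $\oF$. Let $L/F(C)$ be a finite extension which has degree less than $p$, or is Galois of degree prime to $p$. We consider three curves:
\begin{enumerate}[(i)]
\item the normalisation $Y_0$ of $C_F$ in $L$, which is a regular curve over $F$;
\item its base change $Y^\sharp=Y_0\otimes_F\oF$;
\item the normalisation $Y$ of $Y^\sharp$, whose genus is denoted $\gamma$.
\end{enumerate}
The curve $Y^\sharp$ is integral, because $L/F(C)$ is separable and $\oF(C)/F(C)$ is purely inseparable. The projections to $C_F$ and $C_{\oF}$ are all denoted $\pi$. In this Subsection we describe these curves locally.

Let $x$ be a closed point of $C_F$. Its residue field $\kappa(x)$ is purely inseparable over $F$, of degree $q=q_x$, and there is a single point $\bar x$ of $C_{\oF}$ above $x$.

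\begin{Lem}\label{unif}
There are $u\in k(C)$ and $c_x\in F$ such that $z=u^q-c_x$ is a uniformiser at $x$, and $v=u-c_x^{1/q}$ is a uniformiser at $\bar x$.
\end{Lem}

\begin{proof}
Choose $u\in k(C)$ which defines an \'etale map to $\mathbb{A}^1_k$ near the image of $x$ in $C$. Then $\kappa(x)$ is both separable and purely inseparable over $F(u(x))$, so these fields are equal. The minimal polynomial of $u(x)$ over $F$ is therefore $T^q-c_x$ for some $c_x\in F$. An \'etale map pulls uniformisers back to uniformisers.
\end{proof}

We fix such a choice for every $x$. Let $P$ be a point of $Y_0$ above $x$, with ramification index $e=e_P$. The extension is tame at $P$ and $\kappa(x)$ is separably closed, so
\begin{equation}\label{local0}
\cO_{Y_0,P}^{\rm h}=\cO_{C_F,x}^{\rm h}[w],\qquad w^e=z.
\end{equation}
Put $R=\cO^{\rm h}_{C_{\oF},\bar x}$. The henselian local ring of $Y^\sharp$ above $P$ is $R[w]/(w^e-v^q)$. Since $e$ is prime to $q$, its normalisation is $R[s]$, where
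\begin{equation}\label{local1}
s^e=v,\qquad w=s^q.
\end{equation}
In particular $Y$ has a single point above $P$, and its ramification index is $e$. The colength of $R[w]$ in $R[s]$ is
\begin{equation}\label{colength}
\sum_{i=0}^{e-1}\lfloor qi/e\rfloor=\frac{(e-1)(q-1)}{2}.
\end{equation}

\begin{Def}\label{defbad}
The point $P$ is \emph{bad} if $e_P>1$ and $q_x>1$. A point of $C_F$ is bad if it lies below a bad point of $Y_0$. We denote by $m$ the number of bad points of $C_F$, and we put
\[
\beta=\sum_{P\text{ bad}}(e_P-1),\qquad
B=\sum_{P\text{ not bad}}(e_P-1)P,\qquad
\cL_0=\pi^*K\otimes\cO_{Y_0}(B).
\]
The pull-back of $\cL_0$ to $Y^\sharp$ is denoted $\cL$, and its degree is denoted $d$.
\end{Def}

By \eqref{colength}, the singular points of $Y^\sharp$ are exactly the points above the bad ones. The divisor $B$ consists of smooth $F$-rational points. Away from the bad points, $\cL$ is the canonical bundle $\omega_Y$. The Hurwitz formula and \eqref{colength} give:

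\begin{Lem}\label{numbers}
We have $m\leq\beta$ and
\[
d=[L:F(C)](2g-2)+\deg B=2\gamma-2-\beta,\qquad
p_a(Y^\sharp)-\gamma\geq\frac{\beta(p-1)}{2}.
\]
\end{Lem}

\begin{Exe}\label{cusp}
Assume that $3\leq p\leq 2g-4$. Let $Z$ be the closure of the set of quadratic differentials $a$ which vanish to order at least $p$ at some point $x$ of $C$. The pairs $(x,a)$ form a vector bundle over $C$, and a general $a$ has order exactly $p$ at $x$. The condition on $a$ depends only on the image of $x$ under the Frobenius morphism of $C$, so $x$ is inseparable over $k(Z)$. Take for $F$ a separable closure of $k(Z)$, and for $L$ the field of the double cover $\lambda^2=a$. Then $Y_0$ has a bad point, with local equation $w^2=u^p-c_x$.
\end{Exe}

\subsection{Derivations of the ground field}

We keep the notation of Subsection~\ref{tame}. A derivation $D\in\Der_k(F)$ extends uniquely to a derivation of $F(C)$ which vanishes on $k(C)$. It then extends uniquely to every separable algebraic extension of $F(C)$, and it commutes with the $F(C)$-automorphisms of such an extension. We let $D$ act on rational sections of $\pi^*K^i$ by $D(f\eta^i)=D(f)\eta^i$. This does not depend on $\eta$.

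\begin{Lem}\label{derive}
Let $\lambda\in H^0(Y_0,\pi^*K)$. If $D(c_x)=0$ for each of the $m$ bad points $x$ of $C_F$, then $D\lambda\in H^0(Y_0,\cL_0)$.
\end{Lem}

\begin{proof}
Let $P$ be any closed point of $Y_0$, above a point $x$. The derivation $D$ preserves $\cO_{C_F,x}$, hence also its henselisation. By \eqref{local0} we can write $\lambda=\sum_{i=0}^{e-1}f_iw^i\,du$ with $f_i\in\cO^{\rm h}_{C_F,x}$. Since $Du=0$ we have $Dz=-D(c_x)$, so
\[
D\lambda=\Big(\sum_{i=0}^{e-1}D(f_i)\,w^i-D(c_x)\sum_{i=1}^{e-1}\frac{i}{e}\,f_i\,w^{i-e}\Big)du.
\]
Thus $D\lambda$ has a pole of order at most $e-1$ at $P$, and it has no pole if $D(c_x)=0$.
\end{proof}

The point of this Lemma is that the hypothesis consists of only $m$ linear conditions on $D$, whatever the degrees $q_x$ may be.

\subsection{Castelnuovo's bound}

We need the classical bound for singular curves in characteristic $p$, where a general hyperplane section may fail to be in general position (see \cite{Rat}). We include a proof based on the following theorem of X.-D.~Hou, K.~H.~Leung and Q.~Xiang.

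\begin{The}\label{kneser}\cite{HLX}
Let $E/E_0$ be a finite separable field extension, and let $S$ and $T$ be non-zero $E_0$-subspaces of $E$. Let $ST$ be the span of the products, and let $E_1$ be the intermediate field $\{x\in E\mid xST\subset ST\}$. Then $\dim ST\geq\dim S+\dim T-[E_1:E_0]$.
\end{The}

\begin{Lem}\label{castel}
Let $X$ be an integral projective curve over an algebraically closed field. Let $X\to\PP^\rho$, with $\rho\geq2$, be a morphism which is birational onto a non-degenerate curve of degree at most $N$. Then
\[
p_a(X)\leq\sum_{j\geq1}\big(N-1-j(\rho-1)\big)^+.
\]
\end{Lem}

\begin{proof}
Passing to the image can only increase $p_a$. So we may assume that $X\subset\PP^\rho$, and that $X$ has degree $N$. Let $E_0$ be the function field of the dual projective space. Let $\Pi$ be the generic hyperplane, with equation $l_0$. By Bertini's theorem $X_{E_0}\cap\Pi=\Spec E$, where $E/E_0$ is a separable field extension of degree $N$.

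The triples formed by two distinct points of $X$ and a hyperplane containing them make up a $\PP^{\rho-2}$-bundle over an irreducible variety. So the Galois group of $E/E_0$ is doubly transitive, and there is no field strictly between $E_0$ and $E$.

Let $T\subset E$ be the image of the space of linear forms, for some trivialisation of $\cO(1)$ on $\Spec E$. If a linear form $l$ vanishes on $\Spec E$, then $l/l_0$ is a regular function on $X_{E_0}$, hence a constant. Thus $\dim T=\rho$. By Theorem~\ref{kneser}, either $T^{j+1}=E$ or $\dim T^{j+1}\geq\dim T^j+\rho-1$. It follows that $\dim T^j\geq\min(N,j(\rho-1)+1)$.

Let $S_j$ be the part of degree $j$ of the homogeneous coordinate ring of $X_{E_0}$. It maps onto $T^j$, and the kernel contains $l_0S_{j-1}$. So $\dim S_j-\dim S_{j-1}\geq\dim T^j$. For large $j$ we have $\dim S_j=jN+1-p_a(X)$. Summing these inequalities gives the result.
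\end{proof}

\section{Families of spectral curves}\label{sec2}

\subsection{The invariants}

A point $a=(a_1,\dots,a_n)$ of $A_n$ defines the curve $C_a\subset T^*C$ with equation
\[
\lambda^n+a_1\lambda^{n-1}+\dots+a_n=0.
\]
The direct image of $\cO_{C_a}$ on $C$ is $\bigoplus_{i=0}^{n-1}K^{-i}$. Hence
\begin{equation}\label{dimA}
h^1(C_a,\cO_{C_a})=\dim A_n=n^2(g-1)+1.
\end{equation}

\begin{Def}
For a geometric point $a$ of $A_n$, let $\gamma(a)$ be the sum of the genera of the connected components of the normalisation of $(C_a)_{\rm red}$. We put $\delta(a)=\dim A_n-\gamma(a)$. For an irreducible subvariety $Z\subset A_n$, we denote by $\gamma(Z)$ and $\delta(Z)$ the values at a geometric generic point of $Z$.
\end{Def}

By \cite[\S9.2]{BLR}, $\gamma(a)$ is the dimension of the largest abelian quotient of $\Pic^0(C_a)$, and $\delta(a)$ is the dimension of its affine part. The system is $\delta$-regular if $\codim Z\geq\delta(Z)$ for every $Z$, that is, if $\dim Z\leq\gamma(Z)$ for every $Z$.

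\subsection{A bound on the number of sections}

In this Subsection we show that the $m$ conditions of Lemma~\ref{derive} are compensated by a loss of sections. We use the notation of Subsection~\ref{tame}.

\begin{Pro}\label{key}
Assume that $n=[L:F(C)]$ is less than $p$, and that $L$ is generated over $F(C)$ by $\lambda/\eta$ for some $\lambda\in H^0(Y_0,\pi^*K)$. Then
\[
h^0(Y_0,\cL_0)\leq\gamma-\beta.
\]
\end{Pro}

\begin{proof}
If $\beta=0$, then $Y^\sharp=Y$ and $\cL=\omega_Y$, so equality holds. Assume that $\beta>0$. Then $n\geq2$ and $p\geq3$. Put
\[
t=\gamma-\beta-1,\qquad\text{so that}\quad d=2t+\beta.
\]

{\it Step 1: a bound on $\beta$.}
The section $\lambda$ maps $Y^\sharp$ birationally onto a spectral curve of degree $n$. By \eqref{dimA} and Lemma~\ref{numbers},
\[
d+\beta p\leq 2p_a(Y^\sharp)-2\leq n^2(2g-2)\leq nd.
\]
Since $n-1\leq p-2$, we obtain $\beta p\leq(p-2)(2t+\beta)$, that is,
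\begin{equation}\label{betat}
\beta\leq(p-2)t.
\end{equation}
In particular $t\geq1$.

{\it Step 2: a projective model.}
Suppose that the Proposition is false, and write $h^0(Y_0,\cL_0)=\rho+1$. Then $\rho-1\geq t$. The space $H^0(Y_0,\cL_0)$ contains $\lambda$ and $\pi^*H^0(C,K)$. Removing the base divisor of $\cL_0$, we obtain a non-degenerate morphism $\varphi:Y_0\to\PP^\rho_F$ such that $\deg\varphi^*\cO(1)\leq d$.

Let $L'\subset L$ be the function field of the image of $\varphi$. It contains the quotient of $\lambda$ by a non-zero regular $1$-form on $C$, so $L=L'\cdot F(C)$. It also contains the function field of the canonical image of $C_F$. Therefore either $L'=L$, or $C$ is hyperelliptic and $[L:L']=2$.

{\it Step 3: the case $L'=L$.}
We apply Lemma~\ref{castel} to $Y^\sharp$, and we get
\[
p_a(Y^\sharp)\leq\sum_{j\geq1}(2t+\beta-jt)^+=t+2\beta+\sum_{j\geq1}(\beta-jt)^+.
\]
By \eqref{betat},
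\[
\sum_{j\geq1}(\beta-jt)^+\leq\beta\sum_{j=1}^{p-3}\Big(1-\frac{j}{p-2}\Big)=\frac{\beta(p-3)}{2}.
\]
Hence $p_a(Y^\sharp)\leq t+\beta(p+1)/2$. On the other hand Lemma~\ref{numbers} gives
\[
p_a(Y^\sharp)\geq\gamma+\frac{\beta(p-1)}{2}=t+1+\frac{\beta(p+1)}{2},
\]
which is a contradiction.

{\it Step 4: the case $[L:L']=2$.}
Let $C\to\PP^1$ be the hyperelliptic map. Let $X_0$ be the regular projective curve over $F$ with function field $L'$, and let $X^\sharp=X_0\otimes_F\oF$. This curve is integral, since $L'\otimes_F\oF\subset L\otimes_F\oF$. The curve $Y_0$ is the normalisation of $X_0\times_{\PP^1}C$. So $Y_0\to X_0$ is \'etale of degree $2$, except above the branch points of $C\to\PP^1$.

The Weierstrass points of $C_F$ are $F$-rational, so they are not bad. Thus the singular points of $Y^\sharp$ occur in pairs, each pair lying above a point of $X^\sharp$ which has the same singularity. By Lemma~\ref{numbers},
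\begin{equation}\label{half}
p_a(X^\sharp)\geq\frac{p_a(Y^\sharp)-\gamma}{2}\geq\frac{\beta(p-1)}{4}.
\end{equation}

The morphism $\varphi$ factors through $X_0$. It maps $X^\sharp$ birationally onto a non-degenerate curve of degree at most $d/2=t+\beta/2$. By Lemma~\ref{castel},
\[
p_a(X^\sharp)\leq\sum_{j\geq0}\Big(\frac{\beta}{2}-1-jt\Big)^+.
\]
By \eqref{betat}, the term of index $j$ vanishes unless $j<(p-2)/2$. So there are at most $(p-1)/2$ non-zero terms, and each of them is less than $\beta/2$. This contradicts \eqref{half}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{The}\label{main}
The inequality $\dim Z\leq\gamma(Z)$ holds for every irreducible subvariety $Z\subset A_n$ if and only if $p>n$.
\end{The}

\begin{proof}
Assume that $p>n$. Let $F$ be a separable closure of $k(Z)$, and let $a\in A_n(F)$ be the generic point of $Z$. Since $k$ is perfect, the $F$-vector space $\Der_k(F)$ has dimension $\dim Z$.

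After trivialising $K$ by $\eta$, the equation of $C_a$ becomes a monic polynomial over $F(C)$. Let $Q_1,\dots,Q_\nu$ be its distinct irreducible factors. They have degree less than $p$, so they are separable. Each $Q_j$ defines an extension $L_j$ of $F(C)$, to which we attach $Y_{0,j}$, $\gamma_j$, $m_j$, $\beta_j$ and $\cL_{0,j}$ as in Subsection~\ref{tame}. The $Q_j$ remain irreducible over $\oF(C)$, so $\gamma(Z)=\sum_j\gamma_j$. The tautological form restricts to a section $\lambda_j\in H^0(Y_{0,j},\pi^*K)$, and $\lambda_j/\eta$ generates $L_j$.

The $F$-linear map
\[
D\in\Der_k(F)\longmapsto(D\lambda_1,\dots,D\lambda_\nu)
\]
is injective. Indeed, a derivation in its kernel kills the conjugates of all the $\lambda_j$, hence their symmetric functions $a_1,\dots,a_n$. It therefore kills the coordinates of $a$ in a $k$-basis of $A_n$. These coordinates generate $k(Z)$, so $D=0$.

Fix $j$. By Lemma~\ref{derive}, the map $D\mapsto D\lambda_j$ sends a subspace of codimension at most $m_j$ into $H^0(Y_{0,j},\cL_{0,j})$. By Proposition~\ref{key} and Lemma~\ref{numbers}, its rank is at most
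\[
m_j+\gamma_j-\beta_j\leq\gamma_j.
\]
Summing over $j$, we obtain $\dim Z\leq\gamma(Z)$.

Conversely, assume that $p\leq n$. Let $Z$ be the closure of the image of
\[
H^0(C,K^p)\times A_{n-p}\longrightarrow A_n,\qquad(b,Q)\longmapsto(\lambda^p-b)\,Q(\lambda),
\]
where $A_0$ is a point. This map has finite fibres, so
\[
\dim Z=(2p-1)(g-1)+\dim A_{n-p}.
\]
The reduced curve defined by $\lambda^p=b$ is purely inseparable over $C$, so its geometric genus is $g$. The components defined by $Q$ contribute at most $\dim A_{n-p}$ to $\gamma(Z)$, by \eqref{dimA}. Since $(2p-1)(g-1)>g$, we have $\dim Z>\gamma(Z)$.
\end{proof}

\begin{Rem}
\begin{enumerate}[(i)]
\item The Hitchin base of $\mathrm{SL}_n$ and of $\mathrm{PGL}_n$ is the subspace $\{a_1=0\}$ of $A_n$. When $p>n$, translation by $1$-forms identifies $A_n$ with the product of this subspace and $H^0(C,K)$. So its irreducible subvarieties satisfy $\dim Z\leq\gamma(Z)-g$, which is $\delta$-regularity for these two groups.
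\item The counterexample for $p\leq n$ has a component which is inseparable over $C$. We do not decide whether the inequality holds in these characteristics for spectral curves which are generically \'etale over $C$.
\end{enumerate}
\end{Rem}

\subsection{Application to the support theorem}

Let $A_n^{\rm int}\subset A_n$ be the open subset where the spectral curve is integral. Let $f:M\to A_n^{\rm int}$ be the restriction of the Hitchin map, for Higgs bundles of rank $n$ and of a fixed degree.

\begin{Cor}\label{support}
Assume that $k=\overline{\mathbb{F}}_p$ and $p>n$, and let $\ell\neq p$ be a prime. Every simple constituent of the perverse cohomology sheaves of $Rf_*\overline{\mathbb{Q}}_\ell$ has support $A_n^{\rm int}$.
\end{Cor}

\begin{proof}
The Higgs bundles parametrised by $M$ are stable and $n$ is prime to $p$, so $M$ is smooth. The map $f$ is the relative compactified Jacobian of the spectral curves \cite{BNR}. It is projective, and its fibres are integral of dimension $N=\dim A_n$ \cite{AIK}. With the action of the relative $\Pic^0$, it is a weak abelian fibration: the stabilisers are affine and the Tate module is polarisable (see \cite[\S4.12, \S4.15]{Ngo} and \cite{CL}). It is $\delta$-regular by Theorem~\ref{main}.

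In this situation \cite[Th.~7.2.1]{Ngo} states that every support is, near its generic point, the support of a direct summand of $R^{2N}f_*\overline{\mathbb{Q}}_\ell$. As the fibres are integral, this sheaf is constant of rank one.
\end{proof}

\section{Families of cameral curves}\label{sec3}

\subsection{The invariants}

Let $G$ be a connected reductive group over $k$ which is not a torus. Let $\ft$ be the Lie algebra of a maximal torus, $r$ its dimension, and $W$ the Weyl group. Let $h$ be the largest Coxeter number of a simple factor of $G$. We assume that $p>h$, so that $|W|$ is prime to $p$.

Then $k[\ft]^W$ is a polynomial ring on homogeneous generators $P_1,\dots,P_r$, of degrees $d_i\leq h$. The map $(P_1,\dots,P_r)$ is an \'etale $W$-torsor on the complement of the root hyperplanes. The $W$-module $\ft$ is faithful. It is also self-dual, being the reduction of the cocharacter lattice, and we fix an equivariant isomorphism $\ft\cong\ft^*$.

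The Hitchin base is $A_G=\bigoplus_iH^0(C,K^{d_i})$. A point $a\in A_G$ defines the cameral curve in the total space of $\ft\otimes K$, with equations $P_i(\lambda)=a_i$. The generically regular semisimple locus $A_G^\heartsuit$ is the open subset where this curve is generically \'etale over $C$.

\begin{Def}
For a geometric point $a$ of $A_G^\heartsuit$, let $\Gamma_a$ be the normalisation of the cameral curve. We put
\[
\gamma(a)=\dim H^0(\Gamma_a,\omega_{\Gamma_a}\otimes\ft)^W,\qquad\delta(a)=\dim A_G-\gamma(a).
\]
The numbers $\gamma(Z)$ and $\delta(Z)$ are defined as before.
\end{Def}

By \cite[\S4.8]{Ngo} and Serre duality, $\gamma(a)$ is the dimension of the abelian part of the Picard stack which acts on the Hitchin fibre above $a$. So $\delta$-regularity is again the inequality $\dim Z\leq\gamma(Z)$.

\subsection{Two vector bundles}\label{bundles}

Let $Z\subset A_G^\heartsuit$ be an irreducible subvariety. Let $F$ be a separable closure of $k(Z)$, and let $a\in A_G(F)$ be the generic point of $Z$. Choose a solution $\lambda$ of the equations $P_i(\lambda)=a_i$ over a separable closure of $F(C)$. The coordinates of $\lambda/\eta$ generate a Galois extension $L$ of $F(C)$, whose group $H$ is a subgroup of $W$.

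We use the notation of Subsection~\ref{tame} for $L$. Thus $\lambda\in H^0(Y_0,\pi^*K\otimes\ft)^H$, and $\Gamma_a=W\times^HY$. On $C_{\oF}$ we consider the vector bundles of rank $r$
\[
E'=(\pi_*\cL\otimes\ft)^H\ \subset\ E=(\pi_*\omega_Y\otimes\ft)^H.
\]
They agree away from the bad points, and $h^0(E)=\gamma(Z)$. Let $\Lambda$ be the length of $E/E'$.

\begin{Lem}\label{length}
We have $\Lambda\geq m(p+1)/2$.
\end{Lem}

\begin{proof}
Let $x$ be a bad point of $C_F$, and let $I\subset H$ be the inertia group of a point above it. It is cyclic of order $e>1$. With the notation of \eqref{local1}, write $\ft=\bigoplus_{i=0}^{e-1}\ft_i$, where $\ft_i\otimes w^i$ is fixed by $I$. For $0<i<e$, let $j_i$ be the remainder of $qi$ modulo $e$. The sheaf $\omega_Y$ is generated by $s^{1-e}du$. So the henselian stalks of $E'$ and $E$ at $\bar x$ are
\[
\Big(\ft_0\otimes R\ \oplus\bigoplus_{0<i<e}\ft_i\otimes s^{qi}R\Big)du
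\quad\subset\quad
\Big(\ft_0\otimes R\ \oplus\bigoplus_{0<i<e}\ft_i\otimes s^{j_i-e}R\Big)du.
\]
The colength is $\sum_{0<i<e}(\lfloor qi/e\rfloor+1)\dim\ft_i$. We have $\dim\ft_i=\dim\ft_{e-i}$ by self-duality, and $\lfloor qi/e\rfloor+\lfloor q(e-i)/e\rfloor=q-1$. Hence the colength equals $(r-\dim\ft_0)(q+1)/2$. Finally $\ft_0\neq\ft$ since $W$ acts faithfully, and $q\geq p$.
\end{proof}

\begin{Lem}\label{slopes}
Let $V'=E'^\vee\otimes K$. Every non-zero subsheaf of $V'$ has degree at most $\Lambda$, and slope at most $(h-1)(2g-2)$.
\end{Lem}

\begin{proof}
The bundle $V=E^\vee\otimes K$ has colength $\Lambda$ in $V'$. By duality for the finite map $\pi:Y\to C_{\oF}$, we have $V\cong(\pi_*\cO_Y\otimes\ft^*)^H$. The pull-back to $Y$ of a subsheaf of $V$ embeds in a trivial bundle, so its degree is at most $0$. This proves the first assertion.

Using $\ft\cong\ft^*$, the differential of $P_i$ at $\lambda$ is an element of $H^0(Y_0,\pi^*K^{d_i-1}\otimes\ft)^H$. It defines a map $K^{2-d_i}\to E'$. These $r$ differentials are linearly independent at the generic point, where $\lambda$ lies on no root hyperplane. So $\bigoplus_iK^{2-d_i}\to E'$ is generically an isomorphism. Dually $V'$ embeds in $\bigoplus_iK^{d_i-1}$, which proves the second assertion.
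\end{proof}

\subsection{Proof of the theorem for reductive groups}

We will use Clifford's inequality for vector bundles: a semistable bundle $Q$ whose slope lies in $[0,2g-2]$ satisfies $h^0(Q)\leq\frac12\deg Q+\rk Q$ \cite[Th.~2.1]{BGN}. The proof given there, an induction on the rank, is valid in every characteristic.

\begin{The}\label{general}
If $p>4r(h-1)$, then $\dim Z\leq\gamma(Z)$ for every irreducible subvariety $Z\subset A_G^\heartsuit$.
\end{The}

\begin{proof}
We keep the notation of Subsection~\ref{bundles}. If $D\in\Der_k(F)$ kills $\lambda$, then it kills the $a_i=P_i(\lambda)$, so $D=0$. The section $D\lambda$ is $H$-invariant, because $D$ commutes with $H$. Applying Lemma~\ref{derive} to the coordinates of $\lambda$, we obtain
\[
\dim Z\leq m+h^0(E').
\]
It remains to show that $h^0(E)-h^0(E')\geq m$. We may assume that $m\geq1$. By the Riemann--Roch theorem and Serre duality,
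\begin{equation}\label{RR}
h^0(E)-h^0(E')=\Lambda+h^1(E)-h^0(V')\geq\Lambda-h^0(V').
\end{equation}

Put $\theta=1/(2h-2)$, so that $\theta\leq1/2$. Let $Q$ be a quotient of non-negative slope in the Harder--Narasimhan filtration of $V'$. We claim that
\[
h^0(Q)\leq(1-\theta)\deg Q+\rk Q.
\]
If the slope of $Q$ is at most $2g-2$, this follows from Clifford's inequality. Otherwise $h^0(Q)=\deg Q-(g-1)\rk Q$, and $(g-1)\rk Q\geq\theta\deg Q$ by Lemma~\ref{slopes}.

The quotients of negative slope have no sections. The degrees of the other quotients add up to the degree of a subbundle of $V'$, which is at most $\Lambda$ by Lemma~\ref{slopes}. Hence $h^0(V')\leq(1-\theta)\Lambda+r$. By \eqref{RR} and Lemma~\ref{length},
\[
h^0(E)-h^0(E')\geq\theta\Lambda-r\geq\frac{m(p+1)}{4(h-1)}-r>(m-1)r\geq m-1.
\]
The left-hand side is an integer, so it is at least $m$.
\end{proof}

\end{document}
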